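# A short proof of the sharp rate of convergence for Kac's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolera, Gabetta and Regazzini proved that the solution of Kac's equation converges to the Gaussian in total variation at the rate $e^{-t/4}$, provided the initial density has a finite fourth moment and its Fourier transform decays like a power. We give a short, self-contained proof, consisting of two elementary lemmas and Gronwall's inequality. The proof also shows that the Fourier assumption is unnecessary, that the initial law need not have a density, and that the constant can be taken to be a universal multiple of the normalized fourth moment.

## 1. Introduction

Write $\langle\,\cdot\,\rangle$ for the average over $\theta\in[0,2\pi]$. Kac's equation [11] for a probability density $f(\cdot,t)$ on $\mathbb R$ is

$$
\partial_t f(v,t)=\int_{\mathbb R}\big\langle f(v\cos\theta-w\sin\theta,t)\,f(v\sin\theta+w\cos\theta,t)\big\rangle\,dw-f(v,t). \tag{1}
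$$

For finite signed measures $\alpha,\beta$ on $\mathbb R$, define the measure $Q(\alpha,\beta)$ by

$$
\int\phi\,dQ(\alpha,\beta)=\iint\big\langle\phi(v\cos\theta+w\sin\theta)\big\rangle\,\alpha(dv)\,\beta(dw).
$$

Put $\mu_t=f(v,t)\,dv$. A rotation of the variables $(v,w)$ shows that the integral in (1) is the density of $Q(\mu_t,\mu_t)$. Hence

$$
e^t\mu_t=\mu_0+\int_0^t e^s\,Q(\mu_s,\mu_s)\,ds. \tag{2}
$$

By a *solution* we mean any weakly continuous family of probability measures that satisfies (2) when tested against bounded continuous functions. This includes the density solutions of (1). Wild's series [15] provides a solution for every $\mu_0$, but we use only (2).

Let $\gamma_\sigma$ be the centered Gaussian law of variance $\sigma^2$. The total variation norm is

$$
\|h\|=\sup\Big\{\Big|\int\phi\,dh\Big| : \phi\text{ continuous},\ |\phi|\le1\Big\}.
$$

It equals the $L^1$ norm of the density of $h$ when there is one.

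**Theorem.** *There is a universal constant $C$ with the following property. Let $\mu_0$ be a probability measure on $\mathbb R$ with*

$$
\sigma^2=\int v^2\,d\mu_0>0,\qquad m_4=\int v^4\,d\mu_0<\infty .
$$

*Then the solution of Kac's equation satisfies*

$$
\|\mu_t-\gamma_\sigma\|\le C\,\frac{m_4}{\sigma^4}\,e^{-t/4}\qquad(t\ge0).
$$

*One may take $C=2\cdot10^8$.*

### Previous results

McKean [14] proved exponential convergence for regular data. He conjectured that the true rate is $1/4$, the spectral gap of the linearized equation. Carlen, Gabetta and Toscani [3] obtained every rate below $1/4$ under moment, Sobolev and Fisher information assumptions. Carlen, Carvalho and Gabetta [2] removed the Sobolev assumptions.

Dolera, Gabetta and Regazzini [6, Theorem 2.1] reached the rate $1/4$. They proved $\|\mu_t-\gamma_\sigma\|\le C(f_0)e^{-t/4}$ when $\mu_0$ has a density $f_0$ with finite fourth moment and

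$$
|\widehat{f_0}(\xi)|=o(|\xi|^{-p})\quad\text{as }|\xi|\to\infty,\text{ for some }p>0. \tag{3}
$$

Their constant depends on $\sigma$, $m_4$, $p$ and $\sup_\xi|\xi|^p|\widehat{f_0}(\xi)|$.

Dolera and Regazzini [7, Theorem 2.1] proved a lower bound $ce^{-t/4}$ whenever $m_4\ne3\sigma^4$, so the rate is optimal. In [8] they extended the method of [6] to Maxwellian molecules in three dimensions, again assuming (3). To my knowledge, the existing proofs of the sharp total variation bound for (1) all follow that method.

Results without regularity assumptions are known for the Boltzmann equation. Carlen and Lu [4] proved quantitative strong convergence for Maxwellian molecules with measure data, without the sharp exponent. Lu and Mouhot [13] obtained the sharp rate for measure solutions with hard potentials.

### What is new

The Theorem contains [6, Theorem 2.1]. It also removes both (3) and the assumption that a density exists, and its constant depends only on $m_4/\sigma^4$, linearly.

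The main contribution is the proof. The proof in [6] uses:

- a representation of the solution by random McKean trees, with moment identities for the tree weights;
- Berry–Esseen estimates for characteristic functions and their derivatives;
- Beurling's inequality;
- a global majorant for $\widehat{f_0}$ and lower bounds for elementary symmetric functions.

None of these is used here. For $h_t=\mu_t-\gamma_\sigma$, we show that a weak seminorm $\zeta(h_t)$ decays like $e^{-t/4}$, because $2\langle\cos^4\theta\rangle=3/4$. We then show that a single collision halves the total variation distance to equilibrium, up to an error *linear* in $\zeta$. This inequality, Lemma 2, is the new ingredient. Because the error is linear, the rate passes from $\zeta$ to total variation without loss.

Several underlying ideas are classical. The seminorm $\zeta$ is Zolotarev's metric of order two [16], applied to the energy $v^2$. Contraction in weak metrics is a standard tool for Maxwellian and Kac-type models [1, 3, 10], and Lemma 1 is a version of it. Lemma 2 is a two-norm inequality in the style of Doeblin–Fortet [5] and Lasota–Yorke [12]. Splittings into a smooth part and a small part were used for Wild sums in [2, 9]. No result from these papers is needed below.

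## 2. Proof of the Theorem

Dilations of the velocity preserve (2) and the norm $\|\cdot\|$, so we assume $\sigma=1$. Then $m_4\ge1$. Write $\gamma=\gamma_1$ and $h_t=\mu_t-\gamma$.

Writing $(v,w)$ in polar coordinates gives

$$
\int\phi\,dQ(\alpha,\beta)=\iint\Phi(v^2+w^2)\,\alpha(dv)\,\beta(dw),
\qquad \Phi(u):=\big\langle\phi(\sqrt u\cos\theta)\big\rangle. \tag{4}
$$

In particular, $Q$ is bilinear and symmetric. Rotation invariance of $\gamma\otimes\gamma$ gives $Q(\gamma,\gamma)=\gamma$. Therefore $Q(\mu,\mu)-\gamma=Q(\mu-\gamma,\mu+\gamma)$, and (2) becomes

$$
e^th_t=h_0+\int_0^te^s\,Q(h_s,\mu_s+\gamma)\,ds. \tag{5}
$$

Let $\mathcal C$ be the space of $C^2$ functions $F$ on $[0,\infty)$ with $F,F',F''$ bounded. For a finite signed measure $h$, set

$$
h[F]=\int F(v^2)\,h(dv),\qquad
\zeta(h)=\sup\big\{|h[F]| : F\in\mathcal C,\ \|F''\|_\infty\le1\big\}.
$$

### Step 1. Decay of the weak seminorm

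**Lemma 1.** *For all $t\ge0$, we have $\zeta(h_t)\le m_4e^{-t/4}$.*

*Proof.* Let $F\in\mathcal C$. The functions $1$ and $v^2$ have zero integral against $h_0$. Taylor's formula for $F$ at $u=1$ therefore gives

$$
|h_0[F]|\le\frac{\|F''\|_\infty}{2}\int(v^2-1)^2\,d(\mu_0+\gamma)
=\frac{m_4+1}{2}\,\|F''\|_\infty\le m_4\|F''\|_\infty .
$$

By (4) and (5),

$$
e^th_t[F]=h_0[F]+\int_0^te^s\,h_s[F_s]\,ds, \tag{6}
$$

where

$$
F_s(u)=\int\big\langle F\big((u+w^2)\cos^2\theta\big)\big\rangle\,(\mu_s+\gamma)(dw).
$$

The measure $\mu_s+\gamma$ has mass $2$, and $\langle\cos^4\theta\rangle=3/8$. Hence $F_s\in\mathcal C$, with

$$
\|F_s\|_\infty\le2\|F\|_\infty,\qquad \|F_s''\|_\infty\le\tfrac34\|F''\|_\infty .
$$

We claim that, for every integer $n\ge0$, all $t\ge0$ and all $F\in\mathcal C$,

$$
e^t|h_t[F]|\le m_4\|F''\|_\infty\,e^{3t/4}+2\|F\|_\infty\,e^t\,\frac{(2t)^n}{n!}. \tag{7}
$$

For $n=0$ this follows from $\|h_t\|\le2$. If it holds for $n$, apply it to $F_s$ in (6) to get

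$$
e^t|h_t[F]|\le m_4\|F''\|_\infty\Big(1+\int_0^t\tfrac34e^{3s/4}\,ds\Big)
+2\|F\|_\infty\,e^t\int_0^t\frac{2\,(2s)^n}{n!}\,ds .
$$

This is (7) for $n+1$. Letting $n\to\infty$ in (7) proves the lemma. ∎

### Step 2. One collision

**Lemma 2.** *There is a universal constant $K$ such that, for every probability measure $\mu$ on $\mathbb R$ and $h=\mu-\gamma$,*

$$
\|Q(h,\mu+\gamma)\|\le\tfrac12\|h\|+K\zeta(h).
$$

*Proof.* Let $\phi$ be continuous with $|\phi|\le1$. The function $\Phi$ in (4) is then continuous, and $|\Phi|\le1$. Fix $\varepsilon>0$ and put

$$
W(u)=(1+u/\varepsilon)^{-1/2}.
$$

This function is decreasing, belongs to $\mathcal C$, and satisfies $\|W''\|_\infty=\frac34\varepsilon^{-2}$.

*A modulus of continuity for $\Phi$ that does not depend on $\phi$.* For $u>0$, the random variable $\sqrt u\cos\theta$ has the arcsine density

$$
a_u(x)=\frac{\mathbf 1_{\{x^2<u\}}}{\pi\sqrt{u-x^2}} .
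$$

Let $0\le r\le\varepsilon$. We have $a_{u+r}\le a_u$ on $\{x^2<u\}$, and $a_u=0$ elsewhere. Since both densities have mass one,

$$
|\Phi(u+r)-\Phi(u)|\le\int|a_{u+r}-a_u|
=2\int_{x^2\ge u}a_{u+r}
=\frac4\pi\arcsin\sqrt{\frac r{u+r}}\le2W(u). \tag{8}
$$

The last step uses $\arcsin x\le\pi x/2$ on $[0,1]$. The bound $|\Phi(u+r)-\Phi(u)|\le 2W(u)$ also holds at $u=0$, because $W(0)=1$.

*Smoothing.* Define the Steklov mean

$$
\Psi(u)=\frac4{\varepsilon^2}\int_0^{\varepsilon/2}\!\!\int_0^{\varepsilon/2}\Phi(u+r_1+r_2)\,dr_1\,dr_2 .
$$

Then $\Psi\in\mathcal C$, and $\Psi''(u)=4\varepsilon^{-2}\big(\Phi(u+\varepsilon)-2\Phi(u+\varepsilon/2)+\Phi(u)\big)$. This formula and (8) give

$$
\|\Psi''\|_\infty\le16\varepsilon^{-2},\qquad |\Phi-\Psi|\le2W .
$$

*The estimate.* Fix $w$ and split $\Phi=\Psi+(\Phi-\Psi)$. For the first part, apply the definition of $\zeta$ to $u\mapsto\Psi(u+w^2)$. For the second, use $W(v^2+w^2)\le W(w^2)$. This yields

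$$
\Big|\int\Phi(v^2+w^2)\,h(dv)\Big|\le16\varepsilon^{-2}\zeta(h)+2W(w^2)\,\|h\|. \tag{9}
$$

Now integrate (9) against $(\mu+\gamma)(dw)$. This measure has mass $2$, and

$$
(\mu+\gamma)[W]=2\gamma[W]+h[W]\le2\gamma[W]+\tfrac34\varepsilon^{-2}\zeta(h).
$$

Using (4) and $\|h\|\le2$, and taking the supremum over $\phi$, we obtain

$$
\|Q(h,\mu+\gamma)\|\le4\gamma[W]\,\|h\|+(32+3)\,\varepsilon^{-2}\zeta(h).
$$

By dominated convergence, $\gamma[W]\to0$ as $\varepsilon\to0$. Choose $\varepsilon$ so that $\gamma[W]\le1/8$, and take $K=35\varepsilon^{-2}$. ∎

### Step 3. Conclusion

Let $y(t)=e^t\|h_t\|$. This function is continuous, since (2) gives $\|e^t\mu_t-e^s\mu_s\|=|e^t-e^s|$. By (5) and the two lemmas,

$$
y(t)\le Y(t):=2+\int_0^t\Big(\tfrac12y(s)+Km_4e^{3s/4}\Big)\,ds .
$$

Thus $Y'\le\frac12Y+Km_4e^{3t/4}$, that is, $(e^{-t/2}Y)'\le Km_4e^{t/4}$. Integrating gives

$$
\|h_t\|\le e^{-t}Y(t)\le2e^{-t/2}+4Km_4e^{-t/4}.
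$$

Since $m_4\ge1$, the Theorem holds with $C=2+4K$.

For the numerical value, split the integral defining $\gamma[W]$ at $|v|=1$:

$$
\gamma[W]\le\sqrt\varepsilon\,\Big(\sqrt{2/\pi}\;\operatorname{arsinh}(\varepsilon^{-1/2})+\gamma\{|v|>1\}\Big).
$$

For $\varepsilon=10^{-3}$, the right side is less than $0.032\,(0.8\cdot4.2+0.4)<1/8$. So $K=3.5\cdot10^7$ is admissible, and $2+4K<2\cdot10^8$. We have not tried to optimize this constant. ∎

## 3. A by-product: fewer than four moments

This section is not needed for the Theorem. It shows that the same argument covers lower moments.

**Proposition.** *Let $2<q<4$ and $\lambda_q=1-2\langle|\cos\theta|^q\rangle\in(0,\frac14)$. If $\sigma>0$ and $m_q=\int|v|^q\,d\mu_0<\infty$, then, with $K=3.5\cdot10^7$,*

$$
\|\mu_t-\gamma_\sigma\|\le(2+16K)\,\frac{m_q}{\sigma^q}\,e^{-\lambda_qt}\qquad(t\ge0).
$$

*Proof.* Assume $\sigma=1$, so that $m_q\ge1$. In the definition of $\zeta$, replace $\|F''\|_\infty$ by

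$$
N(F)=\sup_{u\ne u'}\frac{|F'(u)-F'(u')|}{|u-u'|^{q/2-1}} .
$$

In Step 1, the inequality $|F(u)-F(0)-F'(0)u|\le N(F)u^{q/2}$ gives

$$
|h_0[F]|\le(m_q+3)N(F)\le4m_qN(F).
$$

Also $N(F_s)\le2\langle|\cos\theta|^q\rangle N(F)=(1-\lambda_q)N(F)$. The induction, with $1-\lambda_q$ in place of $3/4$, yields $\zeta(h_t)\le4m_qe^{-\lambda_qt}$.

In Step 2, take $\varepsilon=10^{-3}$. Distinguishing $|u-u'|\le1$ from $|u-u'|>1$ shows that $N(F)\le\max(\|F''\|_\infty,2\|F'\|_\infty)$. Since $\|\Psi'\|_\infty\le4/\varepsilon$ and $\|W'\|_\infty=1/(2\varepsilon)$, we still have

$$
N\big(\Psi(\cdot+w^2)\big)\le16\varepsilon^{-2},\qquad N(W)\le\tfrac34\varepsilon^{-2}.
$$

So Lemma 2 holds with the same $K$. Step 3 now gives

$$
\|h_t\|\le2e^{-t/2}+\frac{4Km_q}{\frac12-\lambda_q}\,e^{-\lambda_qt}\le(2+16K)\,m_q\,e^{-\lambda_qt}. \qquad ∎
$$
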